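\documentclass{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption $(R,\sigma)$}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks
\title{Computable Strong Approximations at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Koml\'os--Major--Tusn\'ady (KMT) inequality couples a random walk to a Gaussian walk with an error of order $\log n$, but it comes without numerical constants. For bounded i.i.d.\ summands, Ye and Austern obtained computable thresholds of order $(\log n)^2$. We remove the extra logarithm. For summands in $[0,R]$ we construct a single coupling under which, for every $n$ and $\alpha$, the error up to time $n$ is less than $R(3.34\log n+2.45\log(1/\alpha)+3.54)$ with probability at least $1-\alpha$. The bound does not involve the variance and has a time-uniform version. With larger numerical constants, the optimal rate extends to every distribution with an exponential moment. We apply the bounds to change point detection and hitting times. Along the way we prove a quantile coupling inequality for weighted Rademacher sums.
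\end{abstract}

\section{Introduction}

A strong approximation replaces the whole trajectory of a random walk by a Gaussian one. Let $S_k$ be the partial sums of centered i.i.d.\ variables with a finite exponential moment. Koml\'os, Major and Tusn\'ady \cite{KMT1,KMT2} constructed a Gaussian walk $(Z_k)$ with the same covariance such that
\begin{equation}\label{eq:kmt}
\P\Big(\max_{k\le n}|S_k-Z_k|\ge K_1\log n+K_2\log(1/\alpha)+K_3\Big)\le\alpha
\end{equation}
for all $n\ge1$ and $\alpha\in(0,1)$. The order $\log n$ is optimal \cite{Bartfai}.

To use \eqref{eq:kmt} at a given sample size, one needs values for the constants. Sakhanenko \cite{Sakh} determined how they depend on the distribution, and Waudby-Smith, Larsson and Ramdas \cite{WLR} derived time-uniform versions. Both results contain an unspecified universal factor. Bretagnolle and Massart \cite{BM} found numerical constants for the uniform empirical process. Chatterjee \cite{Chatterjee} treated the simple random walk by Stein's method, and Bhattacharjee and Goldstein \cite{BG} extended his argument to finitely supported laws with zero third moment, with constants that grow with the support.

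The closest work is that of Ye and Austern \cite{YA}, which covers every law on $[0,R]$. Their thresholds are computed from $R$ and the standard deviation $\sigma$, and have order $\log n\,(\log n+\log(1/\alpha))$. They leave open both the optimal rate and the case of unbounded summands. Since then, Laha and Austern \cite{LA} have proved sharp computable coupling inequalities for a single statistic, such as $S_n$, rather than a trajectory. Fang, Su, Wang and Wang \cite{FSWW} have obtained a dimension-free strong approximation under a fourth moment assumption, with a polynomial rate and an unspecified constant.

We settle both questions. For summands in $[0,R]$, Theorem \ref{thm:main} gives a coupling for which
\[
\P\Big(|S_k-Z_k|\ge R\sqrt{6x^2+3x\log_2(8k)}\Big)\le2e^{-x}\qquad\text{for all }k\ge1,\ x>0 .
\]
It follows that \eqref{eq:kmt} holds with
\[
K_1=3.34R,\qquad K_2=2.45R,\qquad K_3=3.54R .
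\]
No bound that depends only on $R$ can have $K_1<R/4$ or $K_2<R/2$. For unbounded summands, Theorem \ref{thm:exp} proves \eqref{eq:kmt} with numerical constants under the original hypothesis of \cite{KMT2}. To our knowledge, these are the first numerical versions of \eqref{eq:kmt} for either class of distributions.

The coupling is a dyadic construction by random halving. This device goes back to \cite{KMT2} and is also used in \cite{FSWW}. It is close to the construction of \cite{YA}, which conditions on the unordered sample. Our contribution is its analysis, which has two main ingredients. The first is a coupling inequality for Rademacher sums with arbitrary bounded weights. The second is an exponential bound for the fluctuations of the conditional variances at all scales together. With it the confidence level is paid for once, whereas in \cite{YA} it is paid for at each of the $\log_2n$ scales.

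\subsection{Outline of the paper}
Section \ref{sec:main} describes the coupling and its guarantees. Section \ref{sec:ext} deals with unknown variances and unbounded summands, and Section \ref{sec:app} with applications. The inequality for Rademacher sums is stated in Section \ref{sec:rad}, and Section \ref{sec:disc} lists what remains open. The longer proofs are in the appendices.

\section{Main results}\label{sec:main}

\subsection{Assumptions and notations}
\begin{assumption}
The variables $(Y_i)_{i\ge1}$ are i.i.d., take values in $[0,R]$, and have variance $\sigma^2>0$. We write $X_i=Y_i-\E Y_i$ and $S_k=\sum_{i\le k}X_i$.
\end{assumption}

A \emph{Gaussian walk} is the sequence of partial sums of i.i.d.\ $\mathcal N(0,\sigma^2)$ variables. The standard normal distribution function and density are $\Phi$ and $\varphi$. We write $[k]=\{1,\dots,k\}$, and $k^\circ\le k$ for the largest odd divisor of $k$.

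A \emph{block} is a set $I=\{i2^j+1,\dots,(i+1)2^j\}$ with $j\ge1$ and $i\ge0$. Its left and right halves are $I^-$ and $I^+$. The block of length $2^j$ that contains $k$ is $I_j(k)$, and $I_0(k)=\{k\}$. We set
\[
D_I=\sum_{i\in I^-}Y_i-\sum_{i\in I^+}Y_i,\qquad m_j=2^j\sigma^2,\qquad w_j(k)=\operatorname{dist}(k2^{-j},\mathbb Z)\in[0,\tfrac12].
\]

\subsection{Halving step and proof overview}
The Haar vectors $|I|^{-1/2}(\one_{I^-}-\one_{I^+})$ form an orthonormal basis of $\ell^2(\mathbb N)$. The coefficient of $\one_{[k]}$ is $2^{j/2}w_j(k)$ on $I_j(k)$, and zero on blocks that do not contain $k$. Hence
\begin{equation}\label{eq:haar}
S_k-k2^{-L}S_{2^L}=\sum_{j=1}^Lw_j(k)D_{I_j(k)}\qquad(k\le2^L),
\end{equation}
and this sum tends to $S_k$ in mean square as $L\to\infty$. We shall replace each $D_I$ by a Gaussian variable.

For each block, draw a uniformly random bijection $\pi_I:I^-\to I^+$ and a uniform variable $U_I$ on $(0,1)$. All these draws are independent of each other and of $(Y_i)$. Let $F_I$ be the distribution function of $\sum_{i\in I^-}|Y_i-Y_{\pi_I(i)}|\,\varepsilon_i$, where the weights are held fixed and the $\varepsilon_i$ are independent fair signs. Define
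\begin{equation}\label{eq:def}
\xi_I=\Phi^{-1}\big((1-U_I)F_I(D_I-)+U_IF_I(D_I)\big),\qquad Z_k=\sum_{j\ge1}w_j(k)\sqrt{m_j}\,\xi_{I_j(k)} .
\end{equation}

Let $\mathcal P_I$ be the multiset of ordered pairs $(Y_i,Y_{\pi_I(i)})$, $i\in I^-$. Let $\F_I$ be the $\sigma$-field generated by the corresponding multiset of \emph{unordered} pairs and by $(\mathcal P_J,U_J)$ for all blocks $J\not\subseteq I$.

\begin{lemma}\label{lem:halving}
Given $\F_I$, the multiset $\mathcal P_I$ is distributed as if the pairs were ordered by independent fair coins, and $U_I$ is an independent uniform variable. Consequently $\xi_I$ is standard normal given $\F_I$, the $\xi_I$ are independent, and $(Z_k)$ is a Gaussian walk.
\end{lemma}
\begin{proof}
Fix $H\subseteq I^-$, and let $\rho$ be the permutation that exchanges $i$ and $\pi_I(i)$ for each $i\in H$. Replace $(Y_i)$ by $(Y_{\rho(i)})$, and replace $\pi_J$ by $\rho\pi_J\rho$ for every $J\supsetneq I$. Given $\pi_I$, the permutation $\rho$ is deterministic and preserves both halves of each such $J$. The replacement therefore preserves the joint law of all the variables. It fixes the generators of $\F_I$ and reverses the pairs of $\mathcal P_I$ indexed by $H$. Averaging over $H$ proves the first claim.

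Thus $F_I$ is the conditional distribution function of $D_I$, and $\xi_I$ is its randomized quantile transform. If $J\ne I$ and $|J|\ge|I|$, then $\xi_J$ is $\F_I$-measurable. Listing any finite family of blocks by decreasing length shows that the $\xi_I$ are independent. Parseval's identity gives $\E Z_kZ_l=\sigma^2\min(k,l)$.
\end{proof}

Fix $k$, write $w_j=w_j(k)$, and abbreviate the subscript $I_j(k)$ to $j$. The conditional variance of $D_j$ is $N_j=\sum_{i\in I_j^-}(Y_i-Y_{\pi_j(i)})^2$, and
\begin{equation}\label{eq:split}
S_k-Z_k=\sum_{j\ge1}w_j\Big[\big(D_j-\sqrt{N_j}\,\xi_j\big)+\big(\sqrt{N_j}-\sqrt{m_j}\big)\xi_j\Big].
\end{equation}
Read from coarse to fine scales, both terms in the bracket are martingale differences. Theorem \ref{thm:rad} bounds the conditional exponential moments of the first term by constants. For the second, Lemma \ref{lem:var} shows that a fixed exponential moment of $R^{-2}\sum_jw_j^2(\sqrt{N_j}-\sqrt{m_j})^2$ grows only polynomially in $k$.

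\subsection{Thresholds and theoretical guarantees}\label{sec:guar}

\begin{theorem}\label{thm:main}
Under Assumption $(R,\sigma)$, the Gaussian walk \eqref{eq:def} satisfies, for all $k\ge1$ and $x>0$,
\[
\P\Big(|S_k-Z_k|\ge R\sqrt{6x^2+3x\log_2(8k^\circ)}\Big)\le2e^{-x}.
\]
If $n\ge k$ is a power of two, the same bound holds for the difference of the bridges $S_k-\frac knS_n$ and $Z_k-\frac knZ_n$.
\end{theorem}
Appendix \ref{app:main} contains the proof. A union bound turns the theorem into thresholds in closed form.

\begin{corollary}\label{cor:main}
Under Assumption $(R,\sigma)$, the same coupling has the following properties for every $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $n\ge1$, with probability at least $1-\alpha$,
\begin{align}
\max_{k\le n}|S_k-Z_k|&<R\sqrt{6\log^2(2n/\alpha)+3\log(2n/\alpha)\log_2(8n)}\label{eq:fixed}\\
&\le R\big(3.34\log n+2.45\log(1/\alpha)+3.54\big).\notag
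\end{align}
\item[(ii)] Let $\alpha_k>0$ satisfy $\sum_{k\ge1}\alpha_k\le\alpha$, and put
\[
\D_k=R\sqrt{6\log^2(2/\alpha_k)+3\log(2/\alpha_k)\log_2(8k)} .
\]
Then $\P(\exists k\ge1:\ |S_k-Z_k|\ge\D_k)\le\alpha$.
\item[(iii)] Almost surely, $\limsup_k|S_k-Z_k|/\log k\le R\sqrt{6+3/\log2}<3.22R$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $x=\log(2n/\alpha)$ for (i) and $x=\log(2/\alpha_k)$ for (ii). The second line of (i) follows from $\sqrt{6x^2+3x\ell}\le\sqrt6\,(x+\ell/4)$. For (iii), apply (ii) with $\alpha_k=\alpha/\log_2(k+1)-\alpha/\log_2(k+2)$, for which $\log(2/\alpha_k)\sim\log k$, and let $\alpha\to0$.
\end{proof}

\subsection{Analysis of the rate}
The classical argument with long increments \cite{Bartfai} shows that our values of $K_1$ and $K_2$ are within factors of $14$ and $5$ of the best possible.

\begin{proposition}
Let $K_1,K_2,K_3\ge0$. Suppose that for every law on $[0,R]$, every $n$ and every $\alpha$, some coupling satisfies \eqref{eq:kmt}. Then $K_1\ge R/4$ and $K_2\ge R/2$.
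\end{proposition}
\begin{proof}
Take $R=1$ and Bernoulli$(p)$ variables $Y_i$. Every increment of $S$ over $h$ steps is at least $-hp$. On the other hand,
\[
\gamma_h:=\P(Z_h\le-2hp)=\exp\big(-(2+o(1))hp/(1-p)\big)\qquad(h\to\infty).
\]
Under any coupling, $\P(|S_h-Z_h|\ge hp)\ge\gamma_h$. Taking $n=h\to\infty$ and $\alpha=\gamma_h/2$ gives $K_2\ge(1-p)/2$.

Now take $n=h\lceil1/\gamma_h\rceil$. With probability at least $1-1/e$, one of the $\lceil1/\gamma_h\rceil$ consecutive increments of $Z$ over $h$ steps is at most $-2hp$. In that case $\max_{k\le n}|S_k-Z_k|\ge hp/2$. Taking $\alpha=1/2$ and $h\to\infty$ gives $K_1\ge(1-p)/4$. Finally let $p\to0$.
\end{proof}

\subsection{Comparison to existing results}
For $n=2^L$, Ye and Austern \cite{YA} bound their thresholds by $\kappa L(L+\log(1/\alpha))$, where $\kappa$ depends on $R$ and $\sigma$ and is controlled when $\sigma$ stays away from zero. Corollary \ref{cor:main} removes one factor $L$, is uniform in $\sigma$, and covers all horizons with one coupling. Their thresholds come from a numerical optimization that we have not run, so we make no claim about which bound is smaller for small $n$.

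From \cite{CLB}, they also derive the closed-form threshold $R(60\log n+30\log(0.67/\alpha))\log n$. The table gives rounded values for $R=1$ and $\alpha=0.1$.
\begin{center}
\begin{tabular}{l|rrrr}
$n$&$2^{10}$&$2^{14}$&$2^{20}$&$2^{30}$\\\hline
Threshold derived from \cite{CLB}&3278&6204&12322&27131\\
Threshold \eqref{eq:fixed}&31.3&40.2&53.6&75.8
\end{tabular}
\end{center}

\section{Extensions: unknown variance and unbounded summands}\label{sec:ext}

The thresholds of Corollary \ref{cor:main} do not contain $\sigma$, so they can be used unchanged when the variance is unknown. When it is known to be small, $\log n$ can be reduced.

\begin{proposition}
Under Assumption $(R,\sigma)$, let $h$ be a power of two, $M=\lceil n/h\rceil$ and $x=\log(6M/\alpha)$. With probability at least $1-\alpha$,
\[
\max_{k\le n}|S_k-Z_k|<R\sqrt{6x^2+3x\log_2(8M)}+2\sigma\sqrt{2hx}+Rx/3 .
\]
\end{proposition}
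\begin{proof}
Apply Theorem \ref{thm:main} at the times $ih$, $1\le i<M$, whose odd parts are at most $M$. Over each of the $M$ stretches of $h$ steps, the maximal Bernstein inequality bounds the displacement of $S$ by $\sigma\sqrt{2hx}+Rx/3$. The Gaussian maximal inequality bounds that of $Z$ by $\sigma\sqrt{2hx}$. Each of these at most $3M$ bounds fails with probability at most $2e^{-x}$.
\end{proof}
With $h$ of order $R^2/\sigma^2$, this has the order $R\log((2+n\sigma^2/R^2)/\alpha)$ of Sakhanenko's inequality.

The bounded case is also the first step towards general summands.

\begin{theorem}\label{thm:exp}
Let $(X_i)$ be i.i.d.\ and centered, with variance $\sigma^2\in(0,\infty)$ and partial sums $S_k$. Suppose that
\begin{equation}\label{eq:b}
\E\big[X_1^2e^{|X_1|/b}\big]\le2\sigma^2
\end{equation}
for some $b>0$. For every $n\ge1$ there is a coupling with a Gaussian walk such that, for all $\alpha\in(0,1)$,
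\[
\P\Big(\max_{k\le n}|S_k-Z_k|\ge82\,b\log\frac{18n^{7/4}}{\alpha}\Big)\le\alpha .
\]
\end{theorem}
The proof is in Appendix \ref{app:exp}. By dominated convergence, every nondegenerate centered law with an exponential moment satisfies \eqref{eq:b} for large $b$. Since $e^u\le1+ue^u$, Sakhanenko's condition $\lambda\E[|X_1|^3e^{\lambda|X_1|}]\le\sigma^2$ implies \eqref{eq:b} with $b=1/\lambda$.

\section{Applications}\label{sec:app}
We revisit the two applications in \cite{YA}. Assumption $(R,\sigma)$ is in force, and $\D=(\D_k)$ is as in Corollary \ref{cor:main}(ii).

\subsection{Online change point detection}
For $0<s<t$, the CUSUM statistic is $\mathcal T_{s,t}=\big|\frac1s\sum_{i\le s}Y_i-\frac1{t-s}\sum_{s<i\le t}Y_i\big|$. Any calibration for Gaussian data transfers to bounded data.

\begin{proposition}
Suppose that, for standard normal data, $\P(\exists s<t:\mathcal T_{s,t}\ge c_{s,t})\le\delta$, where $c_{s,t}\ge0$. Let $(\hat\sigma_t)$ satisfy $\P(\exists t:\hat\sigma_t<\sigma)\le\delta'$. Then, for the data $(Y_i)$,
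\[
\P\Big(\exists s<t:\ \mathcal T_{s,t}\ge\hat\sigma_tc_{s,t}+\frac{t\D_s+s\D_t}{s(t-s)}\Big)\le\alpha+\delta+\delta' .
\]
\end{proposition}
\begin{proof}
We have $\mathcal T_{s,t}=|tS_s-sS_t|/(s(t-s))$. Replace $S$ by $Z$ using Corollary \ref{cor:main}(ii), and take a union bound.
\end{proof}

\subsection{First hitting time probabilities}
For a boundary $g=(g_k)$, which may include a drift, let $\mathsf T(S,g)=\inf\{k\ge1:S_k\ge g_k\}$.

\begin{proposition}
For every $n\ge1$,
\[
\P\big(\mathsf T(Z,g-\D)>n\big)-\alpha\le\P\big(\mathsf T(S,g)>n\big)\le\P\big(\mathsf T(Z,g+\D)>n\big)+\alpha .
\]
\end{proposition}
\begin{proof}
If $|S_k-Z_k|<\D_k$ for all $k$, then $\mathsf T(Z,g-\D)\le\mathsf T(S,g)\le\mathsf T(Z,g+\D)$.
\end{proof}
With $\alpha_k=\alpha/(k(k+1))$, the boundary is shifted by $O(R\log(2k/\alpha))$ at time $k$.

\section{A quantile coupling inequality for weighted Rademacher sums}\label{sec:rad}

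For binomial variables, Tusn\'ady's lemma controls the error of the quantile coupling \cite{BM}. The halving step needs a substitute that allows arbitrary weights.

\begin{theorem}\label{thm:rad}
Let $D=\sum_{i\le n}a_i\varepsilon_i$, with $a_i\in[0,1]$ and independent fair signs $\varepsilon_i$, and let $v=\sum_ia_i^2$. Let $q(z)$ be the quantile of $D$ at level $\Phi(z)$, and let $\xi\sim\mathcal N(0,1)$. There is a decomposition $q(z)-\sqrt v\,z=r(z)+d(z)$, jointly measurable in the weights and $z$, such that
\begin{align*}
\log\E e^{\lambda r(\xi)}&\le\lambda^2/6&&\text{for all }\lambda\in\mathbb R,\\
\log\E e^{\lambda d(\xi)}&\le0.53\big(1-\sqrt{1-2\lambda^2}\big)&&\text{whenever }2\lambda^2<1 .
\end{align*}
\end{theorem}
Neither bound depends on $n$ or $v$. The proof, in Appendix \ref{app:rad}, passes through the zero-bias transform of Goldstein and Reinert \cite{GR}, which was used for strong embeddings in \cite{BG}. We show that this transform has an explicit Stein kernel. We then prove, for the quantile coupling, a form of Chatterjee's inequality \cite{Chatterjee} for variables with a Stein kernel.

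\section{Discussion}\label{sec:disc}

Computable constants in the KMT inequality cost nothing in the rate. For bounded summands they can also be made small and free of the variance.

Several limitations remain. We have not determined the best constants. The factor $82$ in Theorem \ref{thm:exp} comes from chaining three couplings, and makes that theorem useful only for very large samples. The halving step relies on exchangeability, so we do not obtain Sakhanenko's inequality for non-identically distributed summands. We also do not treat random vectors, or summands with only finitely many moments.

\begin{thebibliography}{99}
\bibitem{Bartfai} P. B\'artfai. Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation. \emph{Studia Sci. Math. Hungar.} 1 (1966).
\bibitem{BG} C. Bhattacharjee and L. Goldstein. On strong embeddings by Stein's method. \emph{Electron. J. Probab.} 21 (2016).
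\bibitem{BSS} B. M. Bibby, I. M. Skovgaard and M. S{\o}rensen. Diffusion-type models with given marginal distribution and autocorrelation function. \emph{Bernoulli} 11 (2005).
\bibitem{BM} J. Bretagnolle and P. Massart. Hungarian constructions from the nonasymptotic viewpoint. \emph{Ann. Probab.} 17 (1989).
\bibitem{CLB} N. Castelle and F. Laurent-Bonvalot. Strong approximations of bivariate uniform empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998).
\bibitem{Chatterjee} S. Chatterjee. A new approach to strong embeddings. \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48 (2020).
\bibitem{FSWW} X. Fang, Z.-Y. Su, J. Wang and X. Wang. Sharp fourth-moment Wasserstein CLT bounds. arXiv:2610.35354 (2026).
\bibitem{GR} L. Goldstein and G. Reinert. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} 7 (1997).
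\bibitem{KMT1} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
\bibitem{KMT2} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976).
\bibitem{LA} S. Laha and M. Austern. A novel transport divergence with applications to strong coupling inequalities and efficient concentration inequalities. arXiv:2612.04286 (2026).
\bibitem{Marton} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32 (1986).
\bibitem{Sakh} A. I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. \emph{Trudy Inst. Mat. (Novosibirsk)} 3 (1984).
\bibitem{Villani} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.
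\bibitem{WLR} I. Waudby-Smith, M. Larsson and A. Ramdas. Nonasymptotic and distribution-uniform Koml\'os--Major--Tusn\'ady approximation. arXiv:2502.06188 (2025).
\bibitem{YA} H. Ye and M. Austern. Computable bounds for strong approximations with applications. arXiv:2508.03833 (2025).
\end{thebibliography}

\appendix

\section{Preliminary lemmas}

We call $\zeta$ \emph{sub-Gaussian} if $\E e^{t\zeta}\le e^{t^2/2}$ for all real $t$. A Rademacher sum of variance at most one is sub-Gaussian. The first lemma is standard.

\begin{lemma}\label{lem:quad}
If $\zeta$ is sub-Gaussian, $0\le p<1$ and $t\in\mathbb R$, then
\[
\E e^{p\zeta^2/2+t\zeta}\le(1-p)^{-1/2}e^{t^2/(2(1-p))}.
\]
\end{lemma}
\begin{proof}
With $G$ an independent standard normal, the left side equals $\E e^{(\sqrt pG+t)\zeta}$. This is at most $\E e^{(\sqrt pG+t)^2/2}$, which equals the right side.
\end{proof}

\begin{lemma}\label{lem:sqrt}
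Let $N$ be a finite sum of independent $[0,1]$-valued variables, and let $m=\E N$. Then $\E\exp\big(t(\sqrt N-\sqrt m)^2\big)\le e^{1.17t}$ for $0\le t\le1$.
\end{lemma}
\begin{proof}
By Jensen's inequality we may take $t=1$, and we may assume $m>0$. The function $x\mapsto\exp(x-2\sqrt{mx}+m)$ is convex. A convex function lies below its chord over $[0,1]$ on that interval, and above the extended chord at all nonnegative integers. Replacing the summands one at a time by Poisson variables with the same means can therefore only increase the expectation. So let $N$ be Poisson with mean $m$.

The value $N=0$ contributes $1$. By Stirling's bound, a value $i\ge1$ contributes at most $(2\pi i)^{-1/2}e^{-\eta_i}$, where
\[
\eta_i=2i(s-1-\log s),\qquad s=\sqrt{m/i}.
\]
Suppose that $\eta_i\le y$. If $s\le1$, then $s-1-\log s\ge(1-s)^2/2$, so $\sqrt i\le\sqrt m+\sqrt y$. If $s>1$, write $s=1+u+u^2/2$ with $u>0$. Then $\log s\le u$, so $iu^2\le y$ and $\sqrt m\le\sqrt i+\sqrt y+y/2$. Thus $\sqrt i$ lies in a fixed interval of length $2\sqrt y+y/2$. Since $\sum_{i=i_1}^{i_2}i^{-1/2}\le1+2(\sqrt{i_2}-\sqrt{i_1})$ and $e^{-\eta_i}=\int_{\eta_i}^\infty e^{-y}dy$, the expectation is at most
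\[
1+\frac1{\sqrt{2\pi}}\int_0^\infty(1+4\sqrt y+y)e^{-y}\,dy=1+\sqrt2+\sqrt{2/\pi}<e^{1.17}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:w}
The weights $w_j=w_j(k)$ satisfy $w_0=0$, $w_{j-1}=\min(2w_j,1-2w_j)$, and
\[
\Omega:=\sum_{j\ge1}w_j^2\le\tfrac19\log_2(8k^\circ).
\]
\end{lemma}
\begin{proof}
The recursion follows from the definition. Doubling $k$ does not change $\Omega$, so we may assume $k=k^\circ$. Let $P(w)=\frac49w-\frac13w^2$. Checking the cases $w_j\le\frac14$ and $w_j\ge\frac14$ gives
\[
w_j^2=P(w_j)-P(w_{j-1})+\tfrac19\min(1,4w_j).
\]
Write $\log_2(4k)=J+t$ with $J$ an integer and $0\le t<1$. Summing over $j$ and using $w_j\le k2^{-j}$, we get $9\Omega\le J+2^t\le J+t+1=\log_2(8k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:rad}}\label{app:rad}

If $v=0$, take $r=d=0$. Otherwise, let $J$ be an index with $\P(J=i)=a_i^2/v$, and let $U$ be uniform on $[-1,1]$, with $J$, $U$ and the signs independent. Put
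\[
a=a_J,\qquad C=\sum_{i\ne J}a_i\varepsilon_i,\qquad T=aU,\qquad V=C+T .
\]
Averaging over one sign at a time gives the zero-bias identity
\begin{equation}\label{eq:zb}
\E[Df(D)]=v\,\E f'(V)\qquad(f\in C^1).
\end{equation}
So $V$ has density $v^{-1}\E[D\one_{D>x}]$. This is a symmetric step function, positive for $|x|<\sum_ia_i$ and zero for $|x|>\sum_ia_i$. Hence the quantile $q_*(z)$ of $V$ at level $\Phi(z)$ is odd, bounded, strictly increasing and Lipschitz in $z$. Define
\[
r(z)=q(z)-q_*(z),\qquad d(z)=q_*(z)-\sqrt v\,z .
\]

\subsection{Bounding $r$}
The variable $C+a\operatorname{sign}U$ has the law of $D$. Given $a$, its difference from $V$ is uniform on $[-a,a]$. The quantile coupling minimizes the expectation of every nonnegative convex function of the difference \cite[Section 2.2]{Villani}. Therefore $\E e^{\lambda r(\xi)}\le\sinh(\lambda)/\lambda\le e^{\lambda^2/6}$.

\subsection{A Stein kernel for $V$}
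Integrating over $T$ with $C$ and $a$ fixed gives, for $f,g\in C^1$,
\[
\E[g(V)+Tg'(V)]=\E g(D),\qquad \E[Tf(V)]=\E\big[\tfrac12(a^2-T^2)f'(V)\big].
\]
Take $g(x)=xf(x)$ and use \eqref{eq:zb}. This yields
\begin{equation}\label{eq:kernel}
\E[Vf(V)]=\E[(v-\Xi)f'(V)],\qquad \Xi=TC+\kappa,\qquad \kappa=\tfrac12(a^2+T^2).
\end{equation}

Given $(J,U)$, we can write $TC/\sqrt v=\sqrt p\,\zeta$, with $\zeta$ sub-Gaussian and $p=T^2(v-a^2)/v$. Since $a\le1$ and $a^2\le v$, almost surely
\[
1-p-\frac{\kappa^2}v=1-T^2-\frac{(a^2-T^2)^2}{4v}\ge(1-U^2)-\frac{(1-U^2)^2}4>0 .
\]
Lemma \ref{lem:quad} and the inequality $e^u\le(1-u)^{-1}$ for $u<1$ give
\[
\E\big[e^{\Xi^2/(2v)}\mid J,U\big]\le(1-p)^{-1/2}\exp\frac{\kappa^2}{2v(1-p)}\le\Big(1-p-\frac{\kappa^2}v\Big)^{-1/2}.
\]
Substitute $|U|=\sin\theta$, and bound the integrand by its chord as a convex function of $\cos^2\theta$:
\begin{equation}\label{eq:Xi}
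\E e^{\Xi^2/(2v)}\le\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\frac14\cos^2\theta}}\le\frac\pi4\Big(1+\frac2{\sqrt3}\Big)<e^{0.53}.
\end{equation}

\subsection{Bounding $d$}
The function $\psi(z)=\varphi(z)^{-1}\int_z^\infty q_*\varphi$ is positive and bounded. If $g$ is locally Lipschitz and $g,g'$ grow at most exponentially, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[q_*(\xi)g(\xi)]=\E[\psi(\xi)g'(\xi)],\qquad \E[\xi g(\xi)]=\E g'(\xi).
\end{equation}
Let $\tau=\psi q_*'\ge0$. Taking $g=f\circ q_*$ and comparing with \eqref{eq:kernel}, we find $\tau(z)=v-\E[\Xi\mid V=q_*(z)]$ for almost every $z$. Put $\Gamma=(\tau-v)^2/v$. Jensen's inequality and \eqref{eq:Xi} give $\E e^{\Gamma(\xi)/2}\le e^{0.53}$. Since $\psi+q_*'\ge2\sqrt\tau$, we also have
\[
(\psi-\sqrt v)(q_*'-\sqrt v)\le(\sqrt\tau-\sqrt v)^2\le\Gamma .
\]
For $\lambda\ge0$, apply \eqref{eq:ibp} to $g=e^{\lambda d}$. Omitting the argument $\xi$, we obtain
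\[
\E[d\,e^{\lambda d}]=\lambda\E\big[(\psi-\sqrt v)(q_*'-\sqrt v)e^{\lambda d}\big]\le\lambda\E[\Gamma e^{\lambda d}].
\]

Let $\Lambda(\lambda)=\log\E e^{\lambda d}$, which is finite for all $\lambda$, and let $\E_\lambda$ denote expectation with density $e^{\lambda d-\Lambda}$. The last display says that $\Lambda'\le\lambda\E_\lambda\Gamma$. By Jensen's inequality, $\E_\lambda[\Gamma/2-\lambda d+\Lambda]\le\log\E e^{\Gamma/2}\le0.53$. Together these give
\[
(1-2\lambda^2)\Lambda'\le2\lambda(0.53-\Lambda).
\]
Thus $(0.53-\Lambda)/\sqrt{1-2\lambda^2}$ is nondecreasing on $[0,1/\sqrt2)$. Its value at zero is $0.53$, which proves the bound for $\lambda\ge0$. Since $d$ is odd, $\Lambda$ is even. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

By scaling we take $R=1$. Fix $k$, and use the notation of \eqref{eq:split} and Lemma \ref{lem:w}. We have $\F_1\supseteq\F_2\supseteq\cdots$. The variable $N_j$ is $\F_j$-measurable, and so is $(\mathcal P_l,U_l)$ for every $l>j$.

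\subsection{The conditional variances}
Let $Q_j=\sum_{i\in I_j}X_i^2$ for $j\ge0$. We split $\sqrt{N_j}-\sqrt{m_j}=A_j+B_j$, where
\[
A_j=\sqrt{N_j}-\sqrt{Q_{j-1}+m_{j-1}},\qquad B_j=\sqrt{Q_{j-1}+m_{j-1}}-\sqrt{m_j}.
\]

\begin{lemma}\label{lem:var}
We have
\[
\log\E\exp\Big(4\sum_{j\ge1}w_j^2A_j^2\Big)\le4.68\,\Omega,\qquad \log\E\exp\Big(\frac83\sum_{j\ge1}w_j^2B_j^2\Big)\le\frac53\Omega .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the terms $A_j$.} Condition on $(Y_i)_{i\in I_{j-1}}$ and on all the bijections. This determines $A_1,\dots,A_{j-1}$. It makes $N_j$ a sum of independent $[0,1]$-valued variables, with total mean $\sum_{i\in I_{j-1}}(X_i^2+\sigma^2)=Q_{j-1}+m_{j-1}$. Apply Lemma \ref{lem:sqrt} with $t=4w_j^2\le1$ at each level. The first bound follows by monotone convergence.

\emph{Step 2: a recursion for $B_j$.} The variables $Q_j$ and $B_{j+1}$ are $\F_j$-measurable. By Lemma \ref{lem:halving}, given $\F_j$, the difference $2Q_{j-1}-Q_j$ is a Rademacher sum with variance $\sum_{i\in I_j^-}(X_i^2-X_{\pi_j(i)}^2)^2$. This is at most $Q_j$, because $|X_i|\le1$. Hence $2Q_{j-1}-Q_j=\sqrt{Q_j}\,\zeta$, with $\zeta$ sub-Gaussian given $\F_j$.

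Put $x=(Q_j+m_j)/2$ and $y=Q_{j-1}+m_{j-1}$. Then $y-x=\frac12\sqrt{Q_j}\,\zeta$ and $\sqrt x-\sqrt{m_j}=B_{j+1}/\sqrt2$. Expanding both sides verifies the identity
\[
(\sqrt y-\sqrt{m_j})^2=(\sqrt x-\sqrt{m_j})^2+\frac{\sqrt x-\sqrt{m_j}}{\sqrt x}\,(y-x)+\sqrt{\frac{m_j}x}\,\frac{(y-x)^2}{(\sqrt y+\sqrt x)^2}.
\]
Let $s=\sqrt{x/m_{j-1}}\ge1$, so that $Q_j=2m_{j-1}(s^2-1)$. Since $y\ge m_{j-1}$, the last term is at most
\[
\frac{s-1}{\sqrt2\,s(s+1)}\,\zeta^2\le\frac{\zeta^2}8 .
\]
Here we used that the quadratic $s(s+1)-4\sqrt2(s-1)$ has discriminant $33-24\sqrt2<0$. Therefore
\[
B_j^2\le\tfrac12B_{j+1}^2+\tfrac12\theta B_{j+1}\zeta+\tfrac18\zeta^2,\qquad\theta=\sqrt{Q_j/(Q_j+m_j)}\le1 .
\]
Lemma \ref{lem:quad} now gives, for $0\le p<1$,
\begin{equation}\label{eq:step}
\E\big[e^{4pB_j^2}\mid\F_j\big]\le(1-p)^{-1/2}e^{4f(p)B_{j+1}^2},\qquad f(p)=\frac p{2(1-p)}.
\end{equation}

\emph{Step 3: choice of the exponents.} Set $p_0=0$ and $p_j=\frac23w_j^2+f(p_{j-1})$. We claim that $p_j\le\frac14+\frac16w_j$. Since $f$ is increasing, induction and Lemma \ref{lem:w} reduce this to
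\[
\tfrac23w^2+f\big(\tfrac14+\tfrac16\min(2w,1-2w)\big)-\tfrac14-\tfrac16w\le0\qquad(0\le w\le\tfrac12).
\]
The left side is convex on $[0,\frac14]$ and on $[\frac14,\frac12]$. Its values at $0,\frac14,\frac12$ are $-\frac1{12},0,0$, which proves the claim.

In particular $p_j\le\frac13$. So $f(p_j)\le\frac34p_j$, and summing the recursion gives $\sum_jp_j\le\frac83\Omega$. By convexity, $-\frac12\log(1-p_j)\le\frac32\log(\frac32)\,p_j\le\frac58p_j$.

\emph{Step 4: iteration.} Apply \eqref{eq:step} with $p=p_j$ for $j=1,\dots,L$, in that order:
\[
\E\exp\Big(\frac83\sum_{j\le L}w_j^2B_j^2\Big)\le e^{5\Omega/3}\,\E e^{4f(p_L)B_{L+1}^2}.
\]
We have $|B_{L+1}|\le|\sqrt{Q_L}-\sqrt{m_L}|$ and $p_L\to0$. By Lemma \ref{lem:sqrt}, the last expectation tends to $1$. Monotone convergence completes the proof.
\end{proof}

\subsection{Summing over the scales}
We bound the mean error conditionally on an arbitrary event, in the manner of Marton \cite{Marton}. Let $0<\P(\mathcal E)<1$, put $K=-\log\P(\mathcal E)$, and write $\E'=\E[\,\cdot\mid\mathcal E]$. For every integrable $G$, Jensen's inequality gives
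\begin{equation}\label{eq:jensen}
\E'G\le K+\log\E e^G .
\end{equation}

Given $\F_j$, the variable $D_j$ is almost surely the quantile of its conditional law at level $\Phi(\xi_j)$. Theorem \ref{thm:rad} therefore gives
\[
D_j-\sqrt{m_j}\,\xi_j=r_j+d_j+u_j\xi_j,\qquad u_j=\sqrt{N_j}-\sqrt{m_j}.
\]
Here $r_j$ and $d_j$ satisfy the bounds of that theorem conditionally on $\F_j$, and $u_j$ is $\F_j$-measurable. Fix $L$, and let all sums run over $1\le j\le L$. Each exponential moment below is bounded by conditioning on $\F_1,\dots,\F_L$ in turn.

\emph{The terms $r_j$.} We have $\log\E\exp(t\sum w_jr_j)\le t^2\Omega/6$. Using \eqref{eq:jensen} and optimizing over $t>0$ gives
\[
\E'\sum w_jr_j\le\sqrt{2K}\sqrt{\Omega/3}.
\]

\emph{The terms $d_j$.} Let $0<t<\sqrt2$ and $c=2.12\,\Omega$. By convexity, $1-\sqrt{1-2t^2w_j^2}\le4w_j^2(1-\sqrt{1-t^2/2})$. Hence $\log\E\exp(t\sum w_jd_j)\le c\,(1-\sqrt{1-t^2/2})$. Choose $t$ so that $\sqrt{1-t^2/2}=c/(K+c)$. Then \eqref{eq:jensen} gives
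\[
\E'\sum w_jd_j\le\sqrt{K(K+2c)/2}=\sqrt{2K}\sqrt{K/4+1.06\,\Omega}.
\]

\emph{The terms $u_j\xi_j$.} The variable $G=t\sum w_ju_j\xi_j-\frac12t^2\sum w_j^2u_j^2$ satisfies $\E e^G=1$. Using \eqref{eq:jensen} and optimizing over $t>0$ gives the first inequality in
\[
\E'\sum w_ju_j\xi_j\le\sqrt{2K}\Big(\E'\sum w_j^2u_j^2\Big)^{1/2}\le\sqrt{2K}\Big(\sqrt{K/4+1.17\,\Omega}+\sqrt{3K/8+5\Omega/8}\Big).
\]
The second follows from Minkowski's inequality for $u_j=A_j+B_j$, together with \eqref{eq:jensen} and Lemma \ref{lem:var}.

Add the three bounds. By Cauchy--Schwarz, $(x_0+x_1+x_2+x_3)^2\le10x_0^2+\frac{10}3(x_1^2+x_2^2+x_3^2)$. Taking $x_0=\sqrt{\Omega/3}$ and using Lemma \ref{lem:w}, we obtain
\[
\E'\sum w_j(D_j-\sqrt{m_j}\,\xi_j)\le\sqrt{2K\big(\tfrac{35}{12}K+12.85\,\Omega\big)}\le\Psi(K):=\sqrt{6K^2+3K\log_2(8k^\circ)}.
\]
By \eqref{eq:haar} and \eqref{eq:def}, the sum on the left converges in mean square to $S_k-Z_k$ as $L\to\infty$. Hence $\E'[S_k-Z_k]\le\Psi(K)$.

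Take $\mathcal E=\{S_k-Z_k\ge\Psi(x)\}$. Its probability is less than one because $S_k-Z_k$ is centered. If it is positive, then $\Psi(x)\le\Psi(K)$, so $\P(\mathcal E)\le e^{-x}$. All the exponential bounds are even in $t$, so the same argument controls the lower tail. Finally, if $n=2^L\ge k$, the sum over $j\le L$ is exactly the difference of the two bridges, and the argument applies to it directly. \qed

\section{Proof of Theorem \ref{thm:exp}}\label{app:exp}

Following the plan of \cite{KMT2}, we split off a bounded component of the law and replace it by a smooth one. We choose the replacement so that the new law has a Stein kernel. Such laws are handled with stationary diffusions, an idea related to \cite{Chatterjee} and to the martingale embeddings of \cite{EMZ}. To control the whole trajectory, we rotate the driving noise by a weighted Haar basis.

\subsection{A rotation lemma}
\begin{lemma}\label{lem:rot}
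Let $\sigma>0$ and $L\ge0$. There is a continuous map $a\mapsto O_a$ from $(0,\infty)^{2^L}$ to the orthogonal matrices with the following property. For $k\le2^L$, let $\Delta_0=\{k\}$ and $\Delta_j=I_j(k)\setminus I_{j-1}(k)$ for $1\le j\le L$. Put $q_j=\sum_{i\in\Delta_j}a_i$, $\mu_j=\sigma^2|\Delta_j|$ and $\delta_j=|\sqrt{q_j}-\sqrt{\mu_j}|$. Then, with products and square roots of vectors taken coordinatewise,
\[
\big|O_a(\sqrt a\,\one_{[k]})-\sigma\one_{[k]}\big|^2\le64\sum_{j=0}^L\delta_j^2 .
\]
\end{lemma}
\begin{proof}
Write $a(I)=\sum_{i\in I}a_i$ and $E=\sum_j\delta_j^2$. The vector $\sqrt{a/a([2^L])}$ and the vectors
\[
\sqrt{\frac{a(I^-)a(I^+)}{a(I)}}\;\sqrt a\,\Big(\frac{\one_{I^-}}{a(I^-)}-\frac{\one_{I^+}}{a(I^+)}\Big),\qquad I\subseteq[2^L]\text{ a block},
\]
form an orthonormal basis. Let $O_a$ map it to the corresponding basis for constant weights. We compare the coefficients of $\sqrt a\,\one_{[k]}$ with their values at $a\equiv\sigma^2$, which we mark by a bar. Note that each $\Delta_j$ is either contained in $[k]$ or disjoint from it.

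The first coefficient is $u/\sqrt{u+u'}$, where $u=a([k])$ and $u'=a([2^L]\setminus[k])$. In polar coordinates for $(\sqrt u,\sqrt{u'})$ it equals $\varrho\cos^2\theta$, which is $\sqrt2$-Lipschitz. By the triangle inequality, $(\sqrt u,\sqrt{u'})$ is within $\sqrt E$ of $(\sqrt{\bar u},\sqrt{\bar u'})$. So this coefficient contributes at most $2E$.

Of the other coefficients, only those on $I_j=I_j(k)$ can be nonzero. They equal
\[
c_j=\frac u{u+u'}\sqrt{\frac{(u+u')q_j}{u+u'+q_j}},
\]
where $u,u'$ are now $a(I_{j-1}\cap[k])$ and $a(I_{j-1}\setminus[k])$, in an order that depends only on $k$ and $j$. Since $\bar u+\bar u'=\mu_j=m_j/2$, we have $\bar c_j=\bar u/\sqrt{m_j}$.

The coefficient $c_j$ is $1$-Lipschitz in $\sqrt{q_j}$. Replacing $q_j$ by $\mu_j$ therefore gives a number $c_j'\in[0,\sqrt{\mu_j}]$ with $|c_j-c_j'|\le\delta_j$. With $x=(u+u')/\mu_j$,
\[
\sqrt{m_j}\,c_j'=\frac ux\sqrt{\frac{2x}{x+1}}.
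\]
The square root lies between $1$ and $x$, so this quantity lies between $u/x$ and $u$. It thus equals $u-\vartheta(u+u'-\mu_j)$ for some $\vartheta\in[0,1]$. Consequently
\[
\sqrt{m_j}\,|c_j'-\bar c_j|=\big|(1-\vartheta)(u-\bar u)-\vartheta(u'-\bar u')\big|\le\sum_{l<j}|q_l-\mu_l|\le2\sum_{l<j}\sqrt{\mu_l}\,\delta_l+E .
\]
Using also $|c_j'-\bar c_j|\le\sqrt{\mu_j}$ and $\mu_l\le m_l$, we get
\[
|c_j-\bar c_j|\le\delta_j+2\sum_{l<j}2^{(l-j)/2}\delta_l+\min\big(\sqrt{m_j/2},\,E/\sqrt{m_j}\big).
\]
By Young's inequality, the first two terms together have $\ell^2$ norm at most $(3+2\sqrt2)\sqrt E$. Splitting at $m_j=\sqrt2E$ and summing two geometric series gives $\sum_j\min(m_j/2,E^2/m_j)\le2\sqrt2E$. The lemma follows because $2+(3+2\sqrt2+2^{3/4})^2<64$.
\end{proof}

\subsection{Summands with a Stein kernel}
\begin{proposition}\label{prop:stein}
Let $X$ be centered with variance $\sigma^2>0$. Let $\tau\ge0$ be a variable on the same space with $\E[Xf(X)]=\E[\tau f'(X)]$ for all Lipschitz $f\in C^1$. Suppose that, for some $\beta>0$,
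\begin{equation}\label{eq:tau}
\E\tau^2\le\beta^2\sigma^2,\qquad\E\tau^l\le l!\,\beta^{2(l-1)}\sigma^2\quad\text{for all integers }l\ge3 .
\end{equation}
For every $n$, the partial sums of i.i.d.\ copies of $X$ can be coupled with a Gaussian walk so that, for all $\alpha\in(0,1)$,
\[
\P\Big(\max_{k\le n}|S_k-Z_k|\ge16\beta\log(6n^{7/4}/\alpha)\Big)\le\alpha .
\]
\end{proposition}
\begin{proof}
By scaling take $\beta=1$. Note that $\E\tau=\sigma^2$. For all $t<1$,
\begin{equation}\label{eq:mgf}
\log\E e^{t(\tau-\sigma^2)}\le\E[e^{t\tau}-1-t\tau]\le\frac{\sigma^2t^2}{1-t}.
\end{equation}
For $t\ge0$, this follows by expanding the exponential. For $t<0$, use $e^{-u}-1+u\le u^2/(1+u)$, and then Jensen's inequality for the concave function $\tau/(1+|t|\tau)$ under the density $\tau/\sigma^2$.

Add to $X$ an independent $\mathcal N(0,\epsilon)$ variable. The sum $X^\epsilon$ has a continuous, bounded, positive density $p$. The function $\tau_p(x)=p(x)^{-1}\int_x^\infty yp(y)\,dy$ is positive and satisfies $\tau_p(X^\epsilon)=\E[\tau+\epsilon\mid X^\epsilon]$. By Jensen's inequality, the outer bound in \eqref{eq:mgf} holds for $\tau_p(X^\epsilon)$, with $\sigma_\epsilon^2=\sigma^2+\epsilon$ in place of $\sigma^2$.

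Let $q$ be a sum of independent copies of $\tau_p(X^\epsilon)$, with mean $\mu$. For $y>0$, the value of $t(y-\mu)-\mu t^2/(1-t)$ at $t=1-\sqrt{\mu/y}$ is $(\sqrt y-\sqrt\mu)^2$. Chernoff's bound on both sides gives $\P((\sqrt q-\sqrt\mu)^2>x)\le\min(1,2e^{-x})$. Integrating,
\begin{equation}\label{eq:half}
\E\exp\big(\tfrac12(\sqrt q-\sqrt\mu)^2\big)\le2^{3/2}.
\end{equation}

We use the following result \cite[Section 2]{BSS}. If $p$ is a continuous, bounded, positive density on $\mathbb R$ with mean zero and finite variance, then
\[
dV(t)=-V(t)\,dt+\sqrt{2\tau_p(V(t))}\,dW(t)
\]
has a stationary weak solution with marginal density $p$. Choose $L$ with $n\le2^L\le2n$. Let $V(t)$ be a vector of $2^L$ independent such solutions, driven by a Brownian motion $W$, and put $a(t)=(\tau_p(V_i(t)))_i$. For $T>0$ define
\begin{align*}
\tilde X&=V(T)-e^{-T}V(0)=\int_0^T\sqrt2\,e^{t-T}\sqrt{a(t)}\,dW(t),\\
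\tilde G&=\sigma_\epsilon\int_0^T\sqrt2\,e^{t-T}O_{a(t)}\,dW(t).
\end{align*}
By L\'evy's characterization of Brownian motion, $\tilde G$ has i.i.d.\ $\mathcal N(0,\sigma_\epsilon^2(1-e^{-2T}))$ coordinates.

The variable $M=\sum_{i\le k}(\tilde X_i-\tilde G_i)$ is the final value of a continuous martingale with quadratic variation
\[
\langle M\rangle=\int_0^T2e^{2(t-T)}\big|O_{a(t)}\big(\sqrt{a(t)}\,\one_{[k]}\big)-\sigma_\epsilon\one_{[k]}\big|^2dt .
\]
The weight $2e^{2(t-T)}$ has total mass at most one. At each fixed time, the $L+1$ variables $\delta_j$ of Lemma \ref{lem:rot} are independent. Jensen's inequality, that lemma and \eqref{eq:half} therefore give $\E e^{\langle M\rangle/128}\le2^{3(L+1)/2}\le(4n)^{3/2}$. Since $\E e^{\pm M/8-\langle M\rangle/128}\le1$, Cauchy--Schwarz yields
\[
\E e^{\pm M/16}\le(4n)^{3/4}.
\]

Let $T\to\infty$ and $\epsilon\to0$. The laws of $\tilde X$ and $\tilde G$ converge, so their joint laws have a weak limit point. This is a coupling of i.i.d.\ copies of $X$ with i.i.d.\ $\mathcal N(0,\sigma^2)$ variables. By lower semicontinuity it satisfies the last display for every $k\le n$. Markov's inequality and a union bound finish the proof, since $2n(4n)^{3/4}\le6n^{7/4}$.
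\end{proof}

\subsection{Reduction to the two previous cases}
By scaling take $b=1$, and let $F$ be the law of $X=X_1$. Jensen's inequality under the density $X^2/\sigma^2$ gives $\sigma\le\E|X|^3/\sigma^2\le\log2$, so $\sigma^2\le\frac12$. Condition \eqref{eq:b} also gives
\[
\eta:=\E[X^2\one_{|X|>2}]\le\sigma^2/(e^2-1)\le\sigma^2/6 .
\]
We now define finite measures $F_0,\dots,F_3$, each with zero first moment. For each we write $v_i=\int x^2dF_i$ and $J_i(y)=\int_{x>y}x\,dF_i\ge0$. Then $\int xf(x)\,dF_i=\int f'J_i\,dy$ for Lipschitz $f\in C^1$, and in particular $\int J_i\,dy=v_i$.

\emph{Step 1: the bounded component.} By symmetry assume $\E[X\one_{|X|>2}]\ge0$. Put $s=\E[|X|\one_{-2\le X<0}]$. Since $X$ is centered, there is $\theta\in[0,1]$ with $\theta s=\E[X\one_{|X|>2}]\le\eta/2$. Let
\[
F_1=F|_{\{|x|>2\}}+\theta F|_{[-2,0)},\qquad F_0=F-F_1 .
\]
Then $F_0$ is supported on $[-2,2]$. We have $v_1\le\eta+2\theta s\le\sigma^2/3$, and so $v_0\ge2\sigma^2/3$. Moreover $v_0\le2\int|x|\,dF_0=4(1-\theta)s$. It follows that $\theta/(1-\theta)\le2\eta/v_0\le\frac12$, that is, $\theta\le\frac13$. The mass $\gamma$ of $F_0$ is therefore at least $\frac23(1-\eta/4)\ge\frac12$.

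\emph{Step 2: its replacement.} Let $F_2$ have density $\frac13(J_1(y)+J_1(-y))$. By Fubini's theorem and $u\le e^{u-1}$,
\[
J_2(y)=\frac16\int|x|(x^2-y^2)_+\,dF_1\le\frac13\int x^2(|x|-|y|)_+\,dF_1\le\frac{e^{-|y|}}{3e}\int x^2e^{|x|}dF_1 .
\]
The last integral is at most $2\sigma^2-v_0\le2v_0$. Hence $J_2(y)\le\frac14v_0e^{-|y|}$ and $v_2\le v_0/2$.

Let $F_3$ have density $g(y)=\frac\kappa2e^{-|y|}$, where $\kappa=(v_0-v_2)/2\in[v_0/4,v_0/2]$. Then $J_3(y)=(1+|y|)g(y)$ and $v_2+v_3=v_0$. The mass of $F_2+F_3$ is $\frac23v_1+\kappa\le\sigma^2\le\gamma$. Add an atom at zero to obtain a measure $H$ of mass $\gamma$. The laws $F_0/\gamma$ and $H/\gamma$ are centered and have the same variance. The same is true of $F$ and $F':=H+F_1$.

\emph{Step 3: Stein kernels.} Sample $y$ from the mixture $H/\gamma$, recording which component it comes from. Set $\tau=(J_2(y)+J_3(y))/g(y)$ on the component $F_3$, and $\tau=0$ otherwise. This $\tau$ satisfies the identity required in Proposition \ref{prop:stein}, and $\tau\le3+|y|$. Hence
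\begin{align*}
\int\tau^2dF_3&\le\int(3+|y|)(J_2+J_3)\,dy\le3v_0+\tfrac12v_0+3\kappa\le5v_0,\\
\int\tau^l\,dF_3&\le\kappa\int_0^\infty(3+y)^le^{-y}dy\le\tfrac12e^3\,l!\,v_0\le l!\,5^{l-1}v_0\qquad(l\ge3).
\end{align*}
For $F'$, use the same rule, but set $\tau=3$ on the part of $F_2$ with density $\frac13J_1(y)$. This supplies the missing term $\int f'J_1\,dy$ in the identity, and adds $3^{l-1}v_1$ to the $l$-th moment. Thus both $H/\gamma$ and $F'$ satisfy \eqref{eq:tau} with $\beta^2=5$.

\emph{Step 4: chaining the couplings.} Put $x=\log(18n^{7/4}/\alpha)$. Couple an $F_0/\gamma$-walk to a Gaussian walk by Theorem \ref{thm:main}, with $R=4$. At level $\alpha/3$, the threshold \eqref{eq:fixed} is at most
\[
4\sqrt6\,\big(\log(6n/\alpha)+\tfrac14\log_2(8n)\big)\le4\sqrt6\,x .
\]
Couple an $H/\gamma$-walk to the same Gaussian walk by Proposition \ref{prop:stein}. At level $\alpha/3$, its threshold is $16\sqrt5\,x$.

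Independently of these walks, mark each index $i\le n$ with probability $\gamma$, and build two sequences as follows. At the marked indices, the first sequence uses the successive steps of the $F_0/\gamma$-walk and the second uses those of the $H/\gamma$-walk. At each unmarked index, both use the same independent draw from $F_1/(1-\gamma)$. The two sequences are i.i.d.\ with laws $F$ and $F'$. With probability at least $1-2\alpha/3$, their partial sums up to time $n$ differ by less than $(4\sqrt6+16\sqrt5)x$.

Finally, use Proposition \ref{prop:stein} to couple the $F'$-walk to a Gaussian walk of variance $\sigma^2$. Each new walk is drawn from its conditional law given the walk to which it is attached, so all three couplings live on one space. None of them depends on $\alpha$. With probability at least $1-\alpha$, the total error is less than $(4\sqrt6+32\sqrt5)x<82x$. \qed

\end{document}
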